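\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\wh}{\widehat}

\title[Symmetric chains of bracelets]{Symmetric chain decompositions of the bracelet poset and related quotients of the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bracelet poset consists of the subsets of a regular $n$-gon, taken up to rotation and reflection and ordered by inclusion. We prove that it has a symmetric chain decomposition for all sufficiently large $n$. This settles the dihedral case of a conjecture of Canfield and Mason, apart from finitely many values of $n$. The proof weights each orbit by its size and controls the error caused by the imprimitive orbits, using a shadow inequality that we derive from the cycle lemma. The same argument applies to a wider class of permutation groups. In particular, the conjecture holds for all but finitely many regular groups and Frobenius groups.
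\end{abstract}

\maketitle

\section{Introduction}

The \emph{Boolean lattice} $B_n$ is the set of subsets of $[n]=\{1,\dots,n\}$ ordered by inclusion. In a graded poset of rank $n$, a \emph{symmetric chain} is a chain $x_k<x_{k+1}<\cdots<x_{n-k}$ in which $x_j$ has rank $j$, and a \emph{symmetric chain decomposition} is a partition of the poset into symmetric chains. De Bruijn, van Ebbenhorst Tengbergen, and Kruyswijk \cite{BTK} showed that $B_n$ has such a decomposition.

For a permutation group $G\le S_n$, the \emph{quotient} $B_n/G$ is the set of orbits of $G$ on $B_n$, where one orbit lies below another if some member of the first is contained in some member of the second. Every such quotient is rank-symmetric, rank-unimodal, and strongly Sperner \cite{PR,Stanley84}. All three properties would follow from a symmetric chain decomposition, and Canfield and Mason \cite{CM} conjectured that $B_n/G$ always has one. Their conjecture contains Stanley's problem \cite{Stanley80} on the lattice of partitions inside a rectangle.

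When $G$ is generated by an $n$-cycle, the elements of $B_n/G$ are \emph{necklaces}. This case was proved by Griggs, Killian, and Savage \cite{GKS} for prime $n$ and by Jordan \cite{Jordan} for all $n$. Our subject is the dihedral group $D_n$ of order $2n$, whose orbits are called \emph{bracelets}. For example, the thirteen bracelets of length six split into the symmetric chains
\begin{gather*}
000000<100000<110000<111000<111100<111110<111111,\\
100100<110100<110110,\qquad 101000<101010<111010.
\end{gather*}
Whether this can be done in general is a question going back to \cite{GKS}; see also \cite{DMT}. As far as we know, it had not been answered for any infinite set of values of $n$.

\begin{thm}\label{t-main}
For all sufficiently large $n$, the bracelet poset $B_n/D_n$ has a symmetric chain decomposition.
\end{thm}

Only a few properties of $D_n$ are needed. For a positive integer $C$, call a transitive group $G\le S_n$ \emph{$C$-almost regular} if
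\begin{enumerate}
\item[(R1)] each nonidentity element of $G$ fixes at most $C$ points;
\item[(R2)] for any two distinct points, at most $C$ elements of $G$ fix both; and
\item[(R3)] at most $Cn$ elements of $G$ leave some set of two or three points invariant.
\end{enumerate}

\begin{thm}\label{t-general}
For every $C$ there is an $n_0$ with the following property. If $n\ge n_0$ and $G\le S_n$ is $C$-almost regular, then $B_n/G$ has a symmetric chain decomposition. Moreover, for each $k\le n/2$, every partition of the ranks $k,k+1,\dots,n-k$ into symmetric chains extends to one.
\end{thm}

\noindent The group $D_n$ is $2$-almost regular, so Theorem \ref{t-main} is a special case. Here is another.

\begin{cor}\label{c-frob}
The Canfield--Mason conjecture holds for every regular permutation group and every Frobenius group of sufficiently large degree.
\end{cor}

\noindent Thus, for every large finite group $G$, abelian or not, the subsets of $G$ up to left translation have a symmetric chain decomposition. If we assume only (R1), we can still decompose all but the outermost ranks.

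\begin{thm}\label{t-central}
Fix $C$, let $n$ be sufficiently large, and let $G\le S_n$ satisfy \textup{(R1)}. Then the elements of $B_n/G$ with rank between $(\ln n)^5$ and $n-(\ln n)^5$ can be partitioned into symmetric chains.
\end{thm}

The thresholds on $n$ given by our proofs are very large, and we have not computed them. The dihedral problem therefore remains open for a finite range of $n$.

Our weighting of orbits resembles a method of B\'ona, Dimitrov, Labelle, Li, Pappe, Vindas-Mel\'endez, and Zhuang \cite{BDL}. They count Dyck paths by sorting them into cyclic classes of compositions and applying the cycle lemma. Each class contributes in proportion to its number of members, so that only the imprimitive classes deviate from a uniform count. We weight the orbits of $G$ in the same way, which gives $B_n/G$ the shadow inequalities of $B_n$. The difficulty is to remove the weights, since an orbit with a stabilizer of order $d$ is undercounted by a factor of $d$. It turns out that such orbits contain fewer sets than there are Dyck paths of a suitable slope, and that a family this small has a shadow large enough to recover the factor $d$.

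Earlier cases of the conjecture were proved by explicit constructions. Hersh and Schilling \cite{HS} and Dhand \cite{Dhand} gave further decompositions for necklaces. Duffus, McKibben-Sanders, and Thayer \cite{DMT} treated groups generated by powers of disjoint cycles, as well as a single reflection, and Duffus and Thayer \cite{DT} treated certain wreath products. We instead grow the chains outward from the middle by a flow argument, as Griggs \cite{Griggs} did for posets with the normalized matching property. His theorem does not apply here, because bracelet posets can fail to have that property (Proposition \ref{p-notLYM}).

The remaining sections contain the following.
\begin{itemize}
\item Section \ref{s-prelim} introduces shadows, weights, and the form of the cycle lemma that we use.
\item Section \ref{s-proofs} gives a criterion for extending chains and verifies it, first for the central ranks and then for the outer ones. This proves Theorems \ref{t-main}, \ref{t-general}, and \ref{t-central}.
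\item Section \ref{s-further} deduces Corollary \ref{c-frob} and ends with two questions.
\item The Appendix proves a standard lemma that relies on linear algebra.
\end{itemize}

\section{Preliminaries}\label{s-prelim}

\subsection{Orbits and shadows}

Fix $G\le S_n$. Let $P_j$ be the set of orbits of $j$-sets, and put $N_j=|P_j|$ and $M_j=\binom nj$. Complementation reverses the order of $B_n/G$, so $N_j=N_{n-j}$. For $X\subseteq P_j$, let $\wh X$ be the family of all $j$-sets belonging to the orbits in $X$.

The \emph{shadow} $\partial X$ is the set of elements of $P_{j-1}$ lying below some element of $X$, and the \emph{upper shadow} $\nabla X\subseteq P_{j+1}$ is defined dually. We use the same notation for families of sets. Note that $\wh{\partial X}=\partial\wh X$ and $\wh{\nabla X}=\nabla\wh X$.

Part (a) of the next lemma underlies the Sperner property of $B_n/G$ \cite{PR,Stanley84}, and part (b) follows from a theorem of Frankl and Pach \cite{FP}. Both are proved in the Appendix.

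\begin{lemma}\label{l-alg}
Let $G$ be any subgroup of $S_n$.
\begin{enumerate}
\item[(a)] If $j<n/2$ and $A\subseteq P_j$, then $|\nabla A|\ge|A|$.
\item[(b)] If $k\ge1$, $X\subseteq P_k$, and $|\wh X|<2^k$, then $|\partial X|\ge|X|$.
\end{enumerate}
\end{lemma}

\subsection{Cyclic compositions and weights}

A \emph{cyclic composition} is a class of compositions under rotation of the parts. Recording the gaps between consecutive elements identifies the necklaces of rank $k\ge1$ with the cyclic compositions of $n$ into $k$ parts. In \cite{BDL}, a class with $r$ members is counted with weight $r/k$ and is called primitive when $r=k$. The number $r/k$ is the reciprocal of the order of the stabilizer of a corresponding set, so these notions make sense for any group.

\begin{dfn}
For an orbit $O$, let $s(O)=|G|/|O|$ be the order of the stabilizer of any member of $O$. Call $O$ \emph{primitive} if $s(O)=1$. The \emph{weight} of $X\subseteq P_j$ is
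\[
w(X)=\sum_{O\in X}\frac1{s(O)}=\frac{|\wh X|}{|G|}.
\]
We write $W_j=w(P_j)=M_j/|G|$, and we call $w(X)/W_j$ the \emph{density} of $X$.
\end{dfn}

For a positive integer $d$, let $F_j^{(d)}$ be the number of $O\in P_j$ with $s(O)>d$. In particular, $F_j=F_j^{(1)}$ counts the imprimitive orbits. Every $X\subseteq P_j$ satisfies
\begin{equation}\label{e-weight}
w(X)\le|X|\le d\,w(X)+F_j^{(d)}.
\end{equation}

Whenever a rank $k\ge 1$ is under discussion, we put
\[
\lambda=\frac{k}{n-k+1}=\frac{W_{k-1}}{W_k}.
\]

\begin{lemma}\label{l-weighted}
Let $A\subseteq P_{k-1}$ and $B,X\subseteq P_k$.
\begin{enumerate}
\item[(a)] If $\nabla A\subseteq B$, then $w(A)\le\lambda w(B)$.
\item[(b)] If $X$ has density $\xi>0$, then $w(\partial X)\ge\lambda\,\xi^{-1/k}\,w(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Counting inclusions gives $(n-k+1)|\wh A|\le k|\wh B|$, which is (a). An inequality of Bollob\'as and Thomason \cite{BT} states that a family of $\xi\binom nk$ subsets of $[n]$ of size $k$ has a shadow of size at least $\xi^{(k-1)/k}\binom n{k-1}$. Applying it to $\wh X$ and dividing by $|G|$ gives (b).
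\end{proof}

An imprimitive cyclic composition repeats a shorter one, and so there are few of them. The next lemma is the analogue for groups satisfying (R1).

\begin{lemma}\label{l-count}
Suppose that $G$ satisfies \textup{(R1)}, and let $j\le n/2$.
\begin{enumerate}
\item[(a)] A subgroup of order $h$ leaves at most $4^CM_j^{1/h}$ sets of size $j$ invariant.
\item[(b)] For all $d\ge1$, we have $F_j^{(d)}\le 4^C|G|^{1+\log_2d}M_j^{1/(d+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a subgroup of order $h$. By Burnside's lemma and (R1), it has fewer than $n/h+C$ orbits on $[n]$. Equivalently, the sum of $1-|\Omega|/h$ over these orbits $\Omega$ is less than $C$. An orbit of size less than $h$ has size at most $h/2$, so there are fewer than $2C$ such short orbits.

An invariant $j$-set is a union of orbits. Its short orbits can be chosen in at most $4^C$ ways. After that, we must choose a determined number $b$ of the $a$ orbits of size $h$, where $ah\le n$ and $bh\le j$. Part (a) now follows from
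\[
\binom ab^h\le\binom{ah}{bh}\le\binom n{bh}\le M_j.
\]

Adjoining a new generator to a subgroup at least doubles its order. Hence a stabilizer of order greater than $d$ contains a subgroup of order greater than $d$ with at most $1+\log_2d$ generators. There are at most $|G|^{1+\log_2d}$ such subgroups, and (b) follows from (a).
\end{proof}

\subsection{Dyck paths and the cycle lemma}

Given positive integers $a$ and $c$, put
\[
t_i=i+\Big\lfloor\frac{(i-1)c}{a}\Big\rfloor\qquad(1\le i\le a).
\]
A set $\{s_1<\cdots<s_a\}$ of positive integers is an \emph{$(a,c)$-Dyck set} if $s_i\le t_i$ for all $i$. These sets record the positions of the up steps in the paths that have $a$ steps $(1,c)$ and $c$ steps $(1,-a)$ and stay weakly above the horizontal axis. We need the existence half of the cycle lemma of Dvoretzky and Motzkin \cite{DM}, in its usual version for a rational slope.

\begin{lemma}[Cycle lemma]\label{l-cycle}
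Every cyclic composition of $a+c$ into $a$ parts has a member $(\mu_1,\dots,\mu_a)$ with $\mu_1+\cdots+\mu_i\le i(a+c)/a$ for all $i$. Consequently, there are at least $\frac1{a+c}\binom{a+c}a$ sets that are $(a,c)$-Dyck.
\end{lemma}

\begin{proof}
Take any member of the class, choose $i$ to maximize $\mu_1+\cdots+\mu_i-i(a+c)/a$, and move the first $i$ parts to the end. The resulting composition has the stated property. For such a composition, the numbers $s_i=1+\mu_1+\cdots+\mu_{i-1}$ form a Dyck set, and this set determines the composition. Each class has at most $a$ members, so the number of classes is at least $\frac1a\binom{a+c-1}{a-1}=\frac1{a+c}\binom{a+c}a$.
\end{proof}

\section{Proofs of the decomposition theorems}\label{s-proofs}

\subsection{A criterion for extending chains}

\begin{dfn}
A rank $k$ with $1\le k\le n/2$ is \emph{extendable} if
\begin{equation}\label{e-ext}
|\partial X|+|\partial Y|+\big(N_k-|X|-|Y|\big)\ge N_{k-1}
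\end{equation}
for all $X,Y\subseteq P_k$ with $|X|+|Y|\le N_k$. The sets $X$ and $Y$ need not be disjoint.
\end{dfn}

The following is the common transversal argument of Ford and Fulkerson \cite{FF}, used as in \cite{Griggs}.

\begin{lemma}\label{l-extend}
The ranks $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ of $B_n/G$ can be partitioned into symmetric chains. If $k$ is extendable, then every partition of the ranks $k,\dots,n-k$ into symmetric chains extends to such a partition of the ranks $k-1,\dots,n-k+1$.
\end{lemma}

\begin{proof}
For even $n$, the first statement is trivial. For odd $n$, the two middle ranks have equal size, and Hall's theorem together with Lemma \ref{l-alg}(a) gives a perfect matching between them.

For the second statement, let $E$ be the set of the $N_k$ chains that run from rank $k$ to rank $n-k$. Form a directed graph on $P_{k-1}\cup E\cup P_{n-k+1}$ with an arc from $O\in P_{k-1}$ to $e\in E$ when $O$ lies below $e$, and an arc from $e$ to $O'\in P_{n-k+1}$ when $O'$ lies above $e$. We need $N_{k-1}$ vertex-disjoint paths from $P_{k-1}$ to $P_{n-k+1}$. By Menger's theorem, it suffices to show that $|S|\ge N_{k-1}$ for every set $S$ of vertices meeting all such paths.

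Each chain in $E\setminus S$ has all its in-neighbors in $S$ or all its out-neighbors in $S$. Let $X$ be the set of bottom elements of the chains of the first kind. Let $Y$ be the set of complements of the top elements of the other chains in $E\setminus S$. Then
\[
|S\cap P_{k-1}|\ge|\partial X|,\qquad |S\cap P_{n-k+1}|\ge|\partial Y|,\qquad |S\cap E|=N_k-|X|-|Y|,
\]
and \eqref{e-ext} gives $|S|\ge N_{k-1}$.
\end{proof}

We use the following notation each time we verify \eqref{e-ext}. By symmetry, assume that $|X|\le|Y|$. Let $\xi$ be the density of $X$, and put
\[
A=P_{k-1}\setminus\partial Y,\qquad B=P_k\setminus Y,\qquad \Delta=|\partial X|+\big(|B|-|X|\big)-|A|.
\]
Then $\nabla A\subseteq B$ and $|X|\le|B|$, and \eqref{e-ext} says that $\Delta\ge0$.

\begin{lemma}\label{l-delta}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] If $|\partial X|\ge|X|$, and in particular if $X$ is empty, then $\Delta\ge0$.
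\item[(b)] If $|\partial X|\ge\rho|X|$ and $|A|\le\rho|B|$ for some $\rho\le1$, then $\Delta\ge0$.
\item[(c)] If $X$ is nonempty and $F_k\le W_k/10$, then $\xi\le0.55$ and
\begin{equation}\label{e-delta}
\Delta\ge\frac{\lambda\,w(X)}{2k}+(1-\lambda)\big(|B|-|X|\big)-\lambda F_k-F_{k-1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $|B|\ge|\nabla A|\ge|A|$ by Lemma \ref{l-alg}(a). In (b), we have $\Delta\ge(1-\rho)(|B|-|X|)\ge0$.

For (c), note that $w(X)\le|X|\le N_k/2\le(W_k+F_k)/2\le0.55\,W_k$. Hence $\xi^{-1/k}\ge1+\ln(1/\xi)/k\ge1+1/(2k)$. Lemma \ref{l-weighted} and \eqref{e-weight} with $d=1$ now give
\[
|\partial X|\ge\frac{\lambda\,w(X)}{2k}+\lambda\big(|X|-F_k\big)
\qquad\text{and}\qquad
|A|\le\lambda|B|+F_{k-1},
\]
which together yield \eqref{e-delta}.
\end{proof}

\subsection{A shadow inequality from Dyck paths}

Inequality \eqref{e-delta} will handle large sets $X$, and Lemma \ref{l-alg}(b) will handle very small ones. For the sizes in between, we show that a family with fewer members than there are Dyck sets has a large shadow.

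A family of $a$-sets of positive integers is \emph{shifted} if, whenever it contains $\{s_1<\cdots<s_a\}$, it also contains every $\{s'_1<\cdots<s'_a\}$ with $s'_i\le s_i$ for all $i$. For every finite family of $a$-sets, there is a shifted family of the same size whose shadow is no larger \cite{Frankl84}. The division into heads and tails in the next proof is due to Frankl \cite{Frankl91}.

\begin{lemma}\label{l-dyck}
If $\mathcal F$ is a family of $a$-sets with $|\mathcal F|<\frac1{a+c}\binom{a+c}a$, then $|\partial\mathcal F|\ge\frac ac|\mathcal F|$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal F$ is shifted. Let $S=\{s_1<\cdots<s_a\}\in\mathcal F$. If $s_i\ge t_i$ for all $i$, then $\mathcal F$ contains every $(a,c)$-Dyck set, contrary to Lemma \ref{l-cycle}. So there is a largest index $i$ with $s_i<t_i$, and $i\ge2$ because $t_1=1$. Call $\{s_1,\dots,s_i\}$ the \emph{head} of $S$ and the rest of $S$ its \emph{tail}.

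Fix a tail $T$, of size $a-i$, and let $\mathcal H_T$ be the family of heads that occur with it. These are $i$-subsets of $[t_i-1]$, so each $(i-1)$-set lies in at most $t_i-i\le ic/a$ of them. Counting inclusions gives $|\partial\mathcal H_T|\ge\frac ac|\mathcal H_T|$.

For each $H\in\partial\mathcal H_T$, the set $H\cup T=\{r_1<\cdots<r_{a-1}\}$ lies in $\partial\mathcal F$. It satisfies $r_{i-1}<t_i$, and $r_{j-1}\ge t_j$ for all $j>i$. So it determines $i$, and hence $T$. Different tails therefore contribute disjoint parts of $\partial\mathcal F$, and we finish by summing over $T$.
\end{proof}

\begin{rmk}
Lemma \ref{l-dyck} also follows from Lov\'asz's form of the Kruskal--Katona theorem \cite[Exercise 13.31]{Lovasz}, which allows $\mathcal F$ to be larger by a polynomial factor. Such factors play no role below.
\end{rmk}

\begin{cor}\label{c-gain}
Let $a,b,d$ be positive integers with $a+b=n$ and $2\le d\le b$. If $\mathcal F$ is a family of $a$-sets with
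\[
|\mathcal F|\le n^{-4}\exp\Big(\frac{\min(a,b)}{3d}\Big)\binom na^{1/d},
\]
then $|\partial\mathcal F|\ge\frac{ad}b|\mathcal F|$.
\end{cor}

\begin{proof}
Let $\Phi(x,y)=(x+y)\ln(x+y)-x\ln x-y\ln y$. This function increases in each variable and is homogeneous of degree one. For positive integers $x$ and $y$, we have the standard bounds
\[
\frac{e^{\Phi(x,y)}}{x+y+1}\le\binom{x+y}x\le e^{\Phi(x,y)}.
\]
Take $c=\lfloor b/d\rfloor$, so that $c\ge 1$ and $b/d\le c+1\le b$. Then
\[
\frac1{a+c}\binom{a+c}a\ge\frac1{n^2}\binom{a+c+1}a>n^{-4}e^{\Phi(a,b/d)}.
\]
Since $\Phi(a,b)/d=\Phi(a/d,b/d)$, and $\ln(1+z)\ge\min(1,z)\ln2$ for $z\ge0$, we also have
\[
\Phi\Big(a,\frac bd\Big)-\frac{\Phi(a,b)}d=\int_{a/d}^a\ln\Big(1+\frac b{dx}\Big)\,\mathrm{d}x
\ge\frac a2\ln\Big(1+\frac b{da}\Big)\ge\frac{\min(a,b)}{3d}.
\]
Thus Lemma \ref{l-dyck} applies, and $a/c\ge ad/b$.
\end{proof}

\subsection{Proof of Theorem \ref{t-central}}

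For the rest of Section \ref{s-proofs}, $C$ is fixed, $G$ satisfies (R1), and $n$ is sufficiently large in terms of $C$. All asymptotic estimates depend only on $C$. Put
\[
L=(\ln n)^5\qquad\text{and}\qquad\Lambda=\exp\big((\ln n)^3\big).
\]
By (R1), an element of $G$ is determined by the images of $C+1$ points, so $|G|\le n^{C+1}$.

The next lemma is the step at which the weights are removed.

\begin{lemma}\label{l-medium}
Let $L\le k\le n/2$, and let $Z\subseteq P_k$ satisfy $2^k/|G|\le|Z|\le\Lambda M_k^{1/2}$.\begin{enumerate}
\item[(a)] We have $|\partial Z|\ge\lambda|Z|$.
\item[(b)] If $A\subseteq P_{k-1}$ and $\nabla A\subseteq Z$, then $|A|\le\lambda|Z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the integers $d\ge2$ with $|Z|\le\Lambda M_k^{1/d}$. By hypothesis, $d=2$ is one of them. Each of them satisfies
\[
n^{k/d}\ge M_k^{1/d}\ge\frac{2^k}{|G|\Lambda}\ge2^{k/2},
\]
and so $d\le2\log_2n\le3\ln n$. Let $d$ be the largest one. Then $|Z|>\Lambda M_k^{1/(d+1)}$. Also,
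\[
4^C|G|^{1+\log_2d}=\exp\big(O(\ln n\,\ln\ln n)\big)\le\Lambda/n^2,
\]
so Lemma \ref{l-count}(b) and $M_{k-1}\le M_k$ give
\begin{equation}\label{e-few}
F_k^{(d)}\le|Z|/n^2\qquad\text{and}\qquad F_{k-1}^{(d)}\le|Z|/n^2.
\end{equation}
Finally, $(k-1)/(3d)\ge(\ln n)^4/10$ and $M_k\le nM_{k-1}$, whence
\begin{equation}\label{e-small}
|\wh Z|\le|G|\Lambda M_k^{1/d}\le n^{-4}\exp\Big(\frac{k-1}{3d}\Big)M_{k-1}^{1/d}.
\end{equation}

By \eqref{e-small}, Corollary \ref{c-gain} applies to $\wh Z$ with $a=k$ and $b=n-k$. By \eqref{e-weight} and \eqref{e-few}, we have $d\,w(Z)\ge(1-1/n)|Z|$. Therefore
\[
|\partial Z|\ge w(\partial Z)\ge\frac{kd}{n-k}\,w(Z)\ge\frac k{n-k}\Big(1-\frac1n\Big)|Z|\ge\lambda|Z|,
\]
which proves (a).

For (b), Lemma \ref{l-weighted}(a) gives $|\wh A|\le|\wh Z|$. By \eqref{e-small}, we may apply Corollary \ref{c-gain} to the complements of the members of $\wh A$, with $a=n-k+1$ and $b=k-1$. This yields
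\[
|Z|\ge w(\nabla A)\ge\frac{(n-k+1)d}{k-1}\,w(A).
\]
Using \eqref{e-weight} and \eqref{e-few} again, we obtain
\[
|A|\le d\,w(A)+\frac{|Z|}{n^2}\le\Big(\frac{k-1}{n-k+1}+\frac1{n^2}\Big)|Z|\le\lambda|Z|.\qedhere
\]
\end{proof}

\begin{prop}\label{p-high}
Every rank $k$ with $L\le k\le n/2$ is extendable.
\end{prop}

\begin{proof}
Put $F=F_k+F_{k-1}$. Lemma \ref{l-count}(b) gives $F\le2\cdot4^Cn^{C+1}M_k^{1/2}$. Since $M_k\ge2^k\ge2^L$, it follows that $F\le W_k/10$.

Suppose that $\Delta<0$. Then $|\partial X|<|X|$ by Lemma \ref{l-delta}(a), and so $|\wh X|\ge2^k$ by Lemma \ref{l-alg}(b). Hence
\[
|B|\ge|X|\ge2^k/|G|.
\]
Both $\lambda/k$ and $1-\lambda$ are at least $1/n$, so \eqref{e-delta} implies that $w(X)+(|B|-|X|)<2nF$. As $|X|\le w(X)+F$, we get
\[
|X|\le|B|\le3nF\le\Lambda M_k^{1/2}.
\]
We may therefore apply Lemma \ref{l-medium}(a) with $Z=X$ and Lemma \ref{l-medium}(b) with $Z=B$. They give $|\partial X|\ge\lambda|X|$ and $|A|\le\lambda|B|$. By Lemma \ref{l-delta}(b), this contradicts $\Delta<0$.
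\end{proof}

Theorem \ref{t-central} follows from Proposition \ref{p-high} and Lemma \ref{l-extend}.

\subsection{Proof of Theorems \ref{t-main} and \ref{t-general}}

Now let $G$ be $C$-almost regular. By (R2), at most $C$ elements of $G$ send one given ordered pair of distinct points to another. Hence
\begin{equation}\label{e-stab}
|G|\le Cn^2,\qquad\text{and}\qquad s(O)\le Cj^2\ \text{ for all $O\in P_j$ with $j\ge2$.}
\end{equation}

\begin{lemma}\label{l-lowcount}
For $3\le j\le L$, we have $F_j\le n^{-j/20}W_j$.
\end{lemma}

\begin{proof}
Let $\varepsilon_j$ be the proportion of $j$-sets with a nontrivial stabilizer. By \eqref{e-stab}, we have $F_j\le Cj^2\varepsilon_jW_j$. By Lemma \ref{l-count}(a), each nonidentity element leaves at most $4^CM_j^{1/2}$ sets of size $j$ invariant.

Condition (R3) now gives $\varepsilon_3\le Cn\cdot4^CM_3^{-1/2}=O(n^{-1/2})$. An element that leaves a $4$-set invariant is either counted in (R3) or has this set as one of its at most $n/4$ cycles of length four. Therefore
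\[
\varepsilon_4\le Cn\cdot4^CM_4^{-1/2}+\frac{n|G|}{4M_4}=O(n^{-1}).
\]
This settles $j=3$ and $j=4$. For $5\le j\le L$, we have $M_j\ge(n/j)^j\ge n^{0.99j}$, and so
\[
Cj^2\varepsilon_j\le Cj^2\cdot Cn^2\cdot4^CM_j^{-1/2}\le n^{2.1-0.495j}\le n^{-j/20}.\qedhere
\]
\end{proof}

\begin{prop}\label{p-low}
Every rank $k$ with $1\le k\le L$ is extendable.
\end{prop}

\begin{proof}
If $k\le2$, then $N_{k-1}=1$ by transitivity. In this case \eqref{e-ext} holds, since a nonempty set has a nonempty shadow and $N_k\ge1$.

Let $k\ge3$, and put $\sigma=Ck^2$. Then $2k\le\sigma\le n^{1/1000}$ and $\sigma\lambda\le1$. We may assume that $X$ is nonempty. By Lemma \ref{l-lowcount}, the conclusions of Lemma \ref{l-delta}(c) hold.

\smallskip
\emph{Case 1: $\xi\le\sigma^{-2k}$.} By \eqref{e-stab}, every orbit $O$ in $P_{k-1}\cup P_k$ has $s(O)\le\sigma$. Lemma \ref{l-weighted} gives
\[
|\partial X|\ge\lambda\sigma^2w(X)\ge\sigma\lambda|X|
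\qquad\text{and}\qquad
|A|\le\sigma w(A)\le\sigma\lambda|B|.
\]
Thus $\Delta\ge0$ by Lemma \ref{l-delta}(b).

\smallskip
\emph{Case 2: $\xi>\sigma^{-2k}$ and $k\ge4$.} Since $\lambda w(X)=\xi W_{k-1}$, inequality \eqref{e-delta} and Lemma \ref{l-lowcount} give
\[
\frac{\Delta}{W_{k-1}}\ge\frac{\sigma^{-2k}}{2k}-2n^{-(k-1)/20}\ge n^{-(2k+1)/1000}-2n^{-(k-1)/20}>0.
\]

\smallskip
\emph{Case 3: $\xi>\sigma^{-6}$ and $k=3$.} This case needs a separate argument because $F_2$ need not be small; for $D_n$, every orbit of pairs is imprimitive. Here $\sigma=9C$ is a constant.

If $|B|-|X|\ge N_2$, then $\Delta\ge0$ because $|A|\le N_2$. So assume that $|X|+|Y|>N_3-N_2$. We have $N_2\le4CW_2=o(W_3)$ by \eqref{e-stab}, and $F_3=o(W_3)$ by Lemma \ref{l-lowcount}. Hence
\[
w(X)+w(Y)\ge N_3-N_2-2F_3\ge(1-o(1))W_3,
\]
and the density $\eta$ of $Y$ is at least $1-\xi-o(1)$.

Let $u$ and $v$ be the densities of $\partial X$ and $\partial Y$. Since $G$ is transitive, the graph on $[n]$ with edge set $\partial\wh X$ is regular of degree $u(n-1)$. Each of its vertices lies in at most $\binom{u(n-1)}2\le u^2\binom{n-1}2$ triangles. All members of $\wh X$ are triangles of this graph, so $u\ge\sqrt\xi$. In the same way, $v\ge\sqrt\eta$.

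If the stabilizer of a pair has order greater than two, then some nonidentity element fixes both points of the pair. By (R1) and (R3), there are at most $C^3n$ such pairs. So \eqref{e-stab} gives $F_2^{(2)}\le4C^4n/|G|=o(W_2)$. Applying \eqref{e-weight} with $d=2$, we find that
\[
\frac{|A|}{W_2}\le2(1-v)+o(1)\le2\big(1-\sqrt{1-\xi}\big)+o(1)=\frac{2\xi}{1+\sqrt{1-\xi}}+o(1)\le0.9\sqrt\xi+o(1),
\]
where the last step uses $\xi\le0.55$. On the other hand, $|\partial X|\ge uW_2\ge\sqrt\xi\,W_2$. Since $\sqrt\xi>(9C)^{-3}$, we conclude that $\Delta\ge|\partial X|-|A|>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t-main} and \ref{t-general}]
By Propositions \ref{p-high} and \ref{p-low}, every rank from $1$ to $\lfloor n/2\rfloor$ is extendable. Repeated use of Lemma \ref{l-extend} gives both statements of Theorem \ref{t-general}.

The group $D_n$ is transitive and has $2n$ elements. Each nonidentity element fixes at most two vertices, and each vertex is fixed by exactly two elements. So $D_n$ is $2$-almost regular, and Theorem \ref{t-main} follows.
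\end{proof}

\section{Further applications and questions}\label{s-further}

\subsection{Regular groups and Frobenius groups}

Consider a transitive group in which only the identity fixes two points. It is \emph{regular} if its point stabilizers are trivial, and it is a \emph{Frobenius group} otherwise. We use the following classical facts about a point stabilizer $H$ of a Frobenius group, due to Burnside and Zassenhaus; see \cite[\S18]{Passman}.
\begin{itemize}
\item The Sylow subgroups of $H$ are cyclic or generalized quaternion, and $H$ has at most one involution.
\item If $p$ and $q$ are primes, then every subgroup of $H$ of order $pq$ is cyclic.
\item If $H$ is not solvable, then it has a subgroup of index at most two of the form $\mathrm{SL}_2(5)\times K$, where $|K|$ is coprime to $30$.
\end{itemize}

\begin{lemma}\label{l-three}
Such a group $H$ has at most $20$ elements of order three.
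\end{lemma}

\begin{proof}
If $H$ is not solvable, then its elements of order three are the $20$ such elements of $\mathrm{SL}_2(5)$.

Suppose that $H$ is solvable. Its Fitting subgroup contains its own centralizer and has the form $Q\times R$, where $Q$ is a $2$-group and $R$ is cyclic of odd order. If $3$ divides $|R|$, then $H$ has a normal subgroup of order three. This is the only subgroup of that order, because the Sylow $3$-subgroups are cyclic.

Otherwise, let $x\in H$ have order three. By the second fact, $x$ centralizes every subgroup of prime order in $R$. Since $R$ is cyclic of order coprime to three, $x$ centralizes $R$. As $x\notin Q\times R$, it induces an automorphism of order three on $Q$. This forces $Q$ to be the quaternion group of order eight, which has eight such automorphisms. Any element inducing the same automorphism as $x$ and centralizing $R$ has the form $xz$ with $z\in Z(Q)\times R$. Such a $z$ commutes with $x$ and has order coprime to three, so $xz$ has order three only if $z=1$. Hence there are at most eight choices for $x$.
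\end{proof}

\begin{proof}[Proof of Corollary \ref{c-frob}]
A regular group has $n$ elements and is $1$-almost regular. A Frobenius group satisfies (R1) and (R2) with $C=1$. If one of its nonidentity elements leaves a set of two or three points invariant, then that element has a cycle of length two or three, and hence has order two or three. By Lemma \ref{l-three}, each point stabilizer contains at most $21$ elements of these orders. Exactly $n-1$ elements fix no point. So a Frobenius group is $22$-almost regular, and Theorem \ref{t-general} applies in both cases.
\end{proof}

\subsection{Normalized matching}

The poset $B_n/G$ has the \emph{normalized matching property} if $|\nabla A|/N_{j+1}\ge|A|/N_j$ for all $j<n$ and all $A\subseteq P_j$. This is the hypothesis of Griggs's theorem \cite{Griggs}, and Lemma \ref{l-weighted}(a) is its weighted version. For bracelets, the weights cannot simply be dropped.

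\begin{prop}\label{p-notLYM}
For all sufficiently large $m$, the poset $B_{3m}/D_{3m}$ does not have the normalized matching property.
\end{prop}

\begin{proof}
Let $A\subseteq P_m$ consist of the bracelet with gaps $(3,3,\dots,3)$. Adding a point produces the gaps $(1,2,3,\dots,3)$ or $(2,1,3,\dots,3)$. These are mirror images, so $|\nabla A|=1$. The proof of Proposition \ref{p-high} shows that $F_m\le W_m/10$, and therefore
\[
N_m\le1.1\,W_m<\frac{2m}{m+1}\,W_m=W_{m+1}\le N_{m+1}.\qedhere
\]
\end{proof}

We close with two questions. A positive answer to the first would remove the restriction on $n$ from Theorem \ref{t-main}. For the second, Theorem \ref{t-central} already covers all but the outermost ranks.

\begin{question}
For every $n\ge3$, is each rank $k$ of $B_n/D_n$ with $1\le k\le n/2$ extendable?
\end{question}

\begin{question}
For fixed $C$ and large $n$, does \textup{(R1)} alone imply that $B_n/G$ has a symmetric chain decomposition?
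\end{question}

\section{Appendix}

\subsection{The up and down operators}

For a real function $\varphi$ on the $j$-subsets of $[n]$, define functions on the $(j+1)$-subsets and the $(j-1)$-subsets, respectively, by
\[
(U\varphi)(T)=\sum_{S\subset T}\varphi(S)\qquad\text{and}\qquad(D\varphi)(T)=\sum_{S\supset T}\varphi(S).
\]
These operators are adjoint to each other, and they send $G$-invariant functions to $G$-invariant functions. For $X\subseteq P_j$, the invariant functions supported on $\wh X$ form a space $V(X)$ of dimension $|X|$. We have $UV(X)\subseteq V(\nabla X)$ and $DV(X)\subseteq V(\partial X)$.

\begin{proof}[Proof of Lemma \ref{l-alg}]
On functions of $j$-sets, $DU-UD$ is multiplication by $n-2j$. Hence $\|U\varphi\|^2\ge(n-2j)\|\varphi\|^2$, and $U$ is injective when $j<n/2$. Comparing the dimensions of $V(A)$ and $V(\nabla A)$ proves (a).

For (b), it suffices to show that $D$ is injective on $V(X)$. Suppose that $\varphi\in V(X)$ satisfies $D\varphi=0$ and $\varphi(S_0)\ne0$. Applying $D$ repeatedly shows that $\sum_{S\supseteq T}\varphi(S)=0$ whenever $|T|<k$. By inclusion--exclusion, each $T\subseteq S_0$ then satisfies
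\[
\sum_{S:\,S\cap S_0=T}\varphi(S)=\sum_{T\subseteq T'\subseteq S_0}(-1)^{|T'\setminus T|}\sum_{S\supseteq T'}\varphi(S)=(-1)^{k-|T|}\varphi(S_0)\ne0.
\]
So each of the $2^k$ subsets of $S_0$ is the intersection of $S_0$ with some member of $\wh X$. This contradicts $|\wh X|<2^k$.
\end{proof}

\end{document}
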